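# Verification of Higher-Order Probabilistic Programs without Measurability

Claude

*Autonomous unpublished manuscript*

### Conservativity, Coupling Duality, and Nested Inference

**Abstract.** Logics for discrete probabilistic programs may take the probability of any assertion and choose couplings freely. Continuous distributions forbid both, and quasi-Borel spaces remove only part of the obstacle.

We show that measurability can be dropped from verification altogether. We give a classical set theory, with two axioms beyond ZF and dependent choice, in which higher-order programs with continuous sampling and conditioning denote plain functions between sets. In this theory every assertion has a probability, couplings compose, and Strassen's theorem and Kantorovich duality hold for all relations and all bounded costs at all types.

Our main theorem is that such reasoning can be eliminated: every first-order specification proved in the theory is provable in ZFC for the usual quasi-Borel semantics. No large cardinal is needed. The theory also yields an adequate model of higher-order programs with general recursion, unbounded scores and nested conditioning. We prove that this language has no semantics by Borel kernels.

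## 1 Introduction

Statistical programs sample from continuous distributions, yet most program logics treat only discrete ones. Discrete logics, such as the coupling logic of Barthe et al. [2009] and the union bound logic of Barthe et al. [2016], depend on three freedoms:

- *probability of assertions*: every formula defines an event, whatever quantifiers it contains.
- *choice of couplings*: to couple two sequential compositions, it suffices that a coupling exists for each pair of intermediate values.
- *couplings from inequalities*: Strassen's theorem turns inequalities between probabilities into couplings, and couplings can be composed.

In ordinary measure theory each of these requires measurability hypotheses. At function types even simple assertions violate them.

Sato et al. [2019a] designed their framework PPV to hide such concerns. They interpret programs in quasi-Borel spaces (QBS) [Heunen et al. 2017], where all programs are measurable and any subset may serve as an assertion. However, an assertion has a probability only if it has a measurable indicator, and couplings are replaced by a lifting without witnesses. The first restriction is real: Section 2 shows that the union bound fails without it.

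A better model within ZFC cannot solve the problem. If V = L, a formula of PPV defines a well-ordering $\prec$ of $[0,1]$ with countable initial segments. For independent uniform $x$ and $y$, the probability of $x\prec y$ would be 0 or 1 according to which is sampled first.

**Our work:** We take a different route. We reason in a theory where the three freedoms hold, and prove that its conclusions about programs are correct in the usual semantics. The theory is called TM (total measure), and the resulting program logic is called TPL. It is:

- *free of measurability*: types denote sets, function types contain all functions, and measures form a commutative monad on sets (Theorem 4.2).
- *complete for couplings*: duality and gluing hold for arbitrary relations and maps (Theorems 5.1 and 5.3). Hence coupling rules with witnesses are sound for all assertions, and the liftings of PPV have exact probabilistic meanings (Theorem 6.1).
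- *conservative*: a first-order specification of higher-order programs that is proved in TM is provable in ZFC for the QBS semantics (Theorem 7.4). The proof may use arbitrary assertions of arbitrary type.
- *able to interpret more programs*: TM has an adequate model of general recursion with nested queries, which no Borel semantics can provide (Theorems 8.1 and 8.2).

The forcing model behind our proof is Solovay's, and Simpson has advocated total measures as a foundation for probability. Section 9 separates their ideas from our results.

## 2 TPL by Example

**A failure of the union bound.** Consider two programs of type $M[\mathtt{real}\to\mathtt{bool}]$:
$$e_1\equiv\mathtt{return}(\lambda x.\,\mathtt{false}),\qquad e_2\equiv\mathtt{mlet}\ a=\mathtt{Uniform}(0,1)\ \mathtt{in}\ \mathtt{return}(\lambda x.\,x=a).$$
They denote the same measure in QBS, by the privacy theorem of Sabok et al. [2021].

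Let $\phi(g)$ be $\forall x.\ g\,x=\mathtt{false}$. PPV expresses "$\phi$ fails with probability at most $\delta$" by a lifting $\mathfrak U^\delta\phi$, recalled in Section 6. Every output of $e_1$ satisfies $\phi$, and every output of $e_2$ satisfies $\neg\phi$. So their common denotation satisfies both $\mathfrak U^0\phi$ and $\mathfrak U^0\neg\phi$. It does not satisfy $\mathfrak U^0(\phi\wedge\neg\phi)$.

In TPL the two programs are different, and $\phi$ has probability 1 under the first and 0 under the second.

**Approximating a random function.** Let $G,G':M[\mathtt{real}\to\mathtt{real}]$ be a prior over regression functions and an approximation of it. Let $F:(\mathtt{real}\to\mathtt{real})\to M[\mathtt{real}]$ be a program that uses such a function. Write $R(g,g')$ for $\forall x.\,|g\,x-g'x|\le\varepsilon$. Suppose we have shown that:

1. $G$ and $G'$ have a coupling under which $R$ fails with probability at most $\delta$;
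2. whenever $R(g,g')$ holds, $F\,g$ and $F\,g'$ have a coupling whose components differ by at most $\varepsilon'$.

The rules [BIND] and [ELIM] of Section 6 give
$$\forall t.\ \Pr_{y\sim\mathtt{bind}\,G\,F}[y\le t]\ \le\ \Pr_{y\sim\mathtt{bind}\,G'\,F}[y\le t+\varepsilon']+\delta .$$
The relation $R$ is not measurable in QBS, and (2) says nothing about how the coupling depends on $g$ and $g'$. The conclusion is nevertheless valid in QBS, by Theorem 7.4.

## 3 The Language and the Logic

We use the language HPProg of Sato et al. [2019a].

- Its *basic types* are generated from `unit`, `bool`, `nat`, `real` and `pReal` $=[0,\infty]$ by products and lists.
- General types also allow $\tau\to\tau'$ and $M[\tau]$.
- Terms are those of the simply typed λ-calculus with structural recursion, Borel primitives, primitive distributions, `return`, `bind` and `query`.

The logic PL of PPV adds the *enriched expressions* $\mathbb E_{x\sim t}[t']$, $\mathtt{scale}(t,t')$ and $\mathtt{normalize}(t)$. Normalization returns the zero measure when the mass is $0$ or $\infty$, and `query` is scaling followed by normalization. Formulas are built from equations and inequalities by connectives and by quantifiers over any type.

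TPL extends PL with classical reasoning, dependent choice, definite descriptions, and a Boolean term $[\phi]$ for every formula $\phi$. Thus $\Pr_{x\sim e}[\phi]$ and $\sup_x t$ are always terms. We do not fix a minimal proof system, because our results cover every proof in the following set theory.

## 4 Axioms for Total Measures

Write $\Omega=[0,1]$, and write $\lambda$ for Lebesgue measure on the Borel sets of $\Omega$ or $\mathbb R$. A *total measure* on a set $X$ is a countably additive map from the full power set of $X$ to $[0,\infty]$. Every function $X\to[0,\infty]$ can be integrated against it. We write $|\mu|$ for the mass of $\mu$ and $f_*\mu$ for its image under $f$.

The theory TM consists of ZF, dependent choice (DC), and two axioms.

> **(U)** Every Borel probability measure $\mu$ on $\Omega$ has exactly one extension to a total measure $\bar\mu$.
>
> **(G)** Let $Z$ be a set and $f,g:Z\to\Omega$. Then one of the following holds:
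> (i) there is a set $N$ with $\bar\lambda(N)=0$ such that every $z\in Z$ has $f(z)\in N$ or $g(z)\in N$;
> (ii) there is $h:\Omega\to Z$ such that $(fh)_*\bar\lambda$ and $(gh)_*\bar\lambda$ are absolutely continuous with respect to $\bar\lambda$.

For a subset $Z$ of the square, (G) says that either $Z$ is covered by a null set of rows and columns, or $Z$ contains a random point whose coordinates both have densities. A $\bar\lambda$-null set need not lie inside a Borel null set.

We freely use the Radon–Nikodym theorem, the isomorphism and disintegration theorems for standard Borel spaces [Kechris 1995], and the Hahn–Banach theorem for separable spaces. All are theorems of ZF + DC. Until Section 7 we work in TM.

**Lemma 4.1.** *Let $\mu,\nu$ be σ-finite Borel measures on standard Borel spaces.*

- *(a) $\mu$ has a unique total extension $\bar\mu$. Extension commutes with sums, Borel densities and Borel images whenever the result is σ-finite. Both iterated integrals of any nonnegative function equal its integral against $\overline{\mu\otimes\nu}$.*
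- *(b) Every function into a standard Borel space agrees $\bar\mu$-almost everywhere with a Borel function.*
- *(c) Integration against $\bar\lambda$ preserves suprema of increasing well-ordered families of nonnegative functions.*
- *(d) Every family $(Y_s)_{s\in\mathbb R}$ of nonempty sets has a choice function outside a $\bar\lambda$-null set.*

The proof is in Appendix A. For any set $X$, define
$$MX=\{\alpha_*\bar\lambda\mid \alpha:\mathbb R\rightharpoonup X\text{ a partial function}\}.$$
Put $\mathtt{return}\ x=\delta_x$ and $(\mathtt{bind}\ \mu\ k)(A)=\int k(x)(A)\,d\mu(x)$.

**Theorem 4.2 (Set Semantics).** *$M$ is a commutative monad on the category of sets. It is closed under countable sums and under scaling by arbitrary functions into $[0,\infty]$. Every $\mu\in MX$ with $0<|\mu|<\infty$ has the form $|\mu|\cdot\alpha_*\bar\lambda$ for a total function $\alpha:\Omega\to X$.*

*Proof.* Let $\mu=\alpha_*\bar\lambda$ and $k:X\to MY$. By Lemma 4.1(d), choose for almost every $s\in\operatorname{dom}\alpha$ a partial map $\beta_s$ with $k(\alpha s)=(\beta_s)_*\bar\lambda$. By Lemma 4.1(a), $\mathtt{bind}\ \mu\ k$ is the image of $\overline{\lambda\otimes\lambda}$ under $(s,t)\mapsto\beta_s(t)$. A measure-preserving Borel isomorphism $\mathbb R\cong\mathbb R^2$ shows that it lies in $MY$.

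The monad laws hold for all total measures, and commutativity is Lemma 4.1(a). Countable sums are binds against counting measure. Scaling by $w$ is the bind with $x\mapsto w(x)\delta_x$.

For the last claim, $\operatorname{dom}\alpha$ agrees almost everywhere with a Borel set $B$ of measure $|\mu|$. Precompose $\alpha$ with a Borel map $\Omega\to B$ whose law is normalized Lebesgue measure on $B$, and extend over the remaining null set by a constant. ∎

We interpret basic types as usual, $\tau\to\tau'$ as the set of all functions, and $M[\tau]$ by $M$. This *set semantics* validates classical higher-order logic, and hence the logical rules of TPL and PPV. The equations of PPV for expectation and scaling become ordinary identities of integration.

## 5 Duality and Gluing

Let $\mu\in MX$ and $\nu\in MY$ be finite. A *subcoupling* is a measure $\pi\in M(X\times Y)$ with marginals $\pi_1\le\mu$ and $\pi_2\le\nu$. It is a *coupling* if both inequalities are equalities.

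The remainders $\mu-\pi_1$ and $\nu-\pi_2$ are scalings of $\mu$ and $\nu$, by Radon–Nikodym, so they lie in $M$. If $|\mu|=|\nu|$, adding a suitable multiple of their product extends any subcoupling to a coupling.

**Theorem 5.1 (Duality).** *For all sets $X,Y$ and every function $r:X\times Y\to[0,1]$,*
$$\sup_{\pi\text{ subcoupling}}\int r\,d\pi=\min\Big\{\int f\,d\mu+\int g\,d\nu\Big\},$$
*where the minimum ranges over $f:X\to[0,1]$ and $g:Y\to[0,1]$ with $r(x,y)\le f(x)+g(y)$ for all $x,y$. If $r$ is an indicator function, the minimum is attained by indicator functions.*

The proof is in Appendix A. For probability measures, applying the theorem to $r=1-c$ and rescaling gives Kantorovich duality for every bounded cost $c$.

Write $R[A]=\{y\mid\exists x\in A.\ x\,R\,y\}$.

**Corollary 5.2 (Strassen's Theorem).** *For every $R\subseteq X\times Y$ and $\varepsilon,\delta\ge0$, the following are equivalent:*

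1. *$\mu(A)\le e^\varepsilon\nu(R[A])+\delta$ for all $A\subseteq X$.*
2. *$\int f\,d\mu\le e^\varepsilon\int g\,d\nu+\delta$ for all $[0,1]$-valued $f,g$ such that $x\,R\,y$ implies $f(x)\le g(y)$.*
3. *For every $\eta>0$, there is a subcoupling of $\mu$ and $e^\varepsilon\nu$ that is concentrated on $R$ and has mass at least $|\mu|-\delta-\eta$.*

*Proof.* Integrating against the subcouplings gives (3)⇒(2). Taking indicators gives (2)⇒(1).

Assume (1). If $R\subseteq(A\times Y)\cup(X\times B)$, then $R[X\setminus A]\subseteq B$, so $\mu(A)+e^\varepsilon\nu(B)\ge|\mu|-\delta$. Apply Theorem 5.1 to $1_R$ and restrict the resulting subcouplings to $R$. ∎

The slack $\eta$ is necessary, as the relation $x<y$ between two uniform samples shows. It disappears for equality constraints.

**Theorem 5.3 (Gluing).** *Let $p:X\to Z$ and $q:Y\to Z$ satisfy $p_*\mu=q_*\nu$. Then $\mu$ and $\nu$ have a coupling concentrated on $R=\{(x,y)\mid p(x)=q(y)\}$.*

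*Proof.* We have $\mu(A)\le\mu(p^{-1}pA)=\nu(q^{-1}pA)=\nu(R[A])$. So Corollary 5.2 gives a subcoupling on $R$ of mass at least $|\mu|/2$. Its remainders again have equal images in $Z$. Repeat using DC, and add up the subcouplings. ∎

## 6 Unary and Relational Rules

For a subprobability measure $\mu$, the unary $\top\top$-lifting $\mathfrak U^\delta\phi$ of PPV says the following. For all $\beta\ge0$ and $f:X\to[0,1]$, if $f\le\beta$ on $\phi$, then $\int f\,d\mu\le\delta+\beta$. The relational lifting of PPV is condition (2) of Corollary 5.2 with $\varepsilon=\delta=0$.

For probability measures, write $\mu\,\langle R\rangle_\delta\,\nu$ if some coupling gives the complement of $R$ probability at most $\delta$.

**Theorem 6.1.** *For every assertion $\phi$, the lifting $\mathfrak U^\delta\phi$ is equivalent to $\Pr[\neg\phi]\le\delta$. For probability measures and every $R$, the relational lifting of $R$ holds if and only if $\mu\,\langle R\rangle_\eta\,\nu$ for all $\eta>0$. The following rules are sound for probability measures, probability kernels, and arbitrary assertions at arbitrary types.*

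| Rule | Premises | Conclusion |
|---|---|---|
| [RET] | $x\,R\,y$ | $\mathtt{return}\ x\ \langle R\rangle_0\ \mathtt{return}\ y$ |
| [BIND] | $\mu\langle R\rangle_\delta\nu$, and $k\,x\,\langle S\rangle_{\delta'}\,l\,y$ whenever $x\,R\,y$ | $\mathtt{bind}\,\mu\,k\ \langle S\rangle_{\delta+\delta'}\ \mathtt{bind}\,\nu\,l$ |
| [TRANS] | $\mu\langle R\rangle_\delta\nu$ and $\nu\langle S\rangle_{\delta'}\xi$ | $\mu\,\langle R;S\rangle_{\delta+\delta'}\,\xi$ |
| [CONJ] | $\mu\langle R\rangle_\delta\nu$ and $\Pr_{x\sim\mu}[\neg\phi(x)]\le\delta'$ | $\mu\,\langle R\wedge\phi(x)\rangle_{\delta+\delta'}\,\nu$ |
| [ELIM] | $\mu\langle R\rangle_\delta\nu$ | $\forall A.\ \mu(A)\le\nu(R[A])+\delta$ |
| [INTRO] | $\forall A.\ \mu(A)\le\nu(R[A])+\delta$, and $\delta<\delta'$ | $\mu\,\langle R\rangle_{\delta'}\,\nu$ |

*Proof.* For the unary claim, take $f=1_{\neg\phi}$ and $\beta=0$ in one direction, and use $f\le\beta+1_{\neg\phi}$ in the other. The relational claim and [INTRO] follow from Corollary 5.2 by extending subcouplings to couplings. The rules [RET], [CONJ] and [ELIM] are immediate.

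For [TRANS], glue the two witnesses along their common marginal by Theorem 5.3, and project.

For [BIND], write the first witness as $\gamma_*\bar\lambda$ with $\gamma:\Omega\to X\times Y$. By Lemma 4.1(d), choose for almost every $s$ a coupling $\pi_s$ of $k(\gamma_1s)$ and $l(\gamma_2s)$, which is a witness for $S$ whenever $\gamma(s)\in R$. Then $\int\pi_s\,d\bar\lambda(s)$ is the required coupling. ∎

## 7 Semantics

We now work in ZFC and justify reasoning in TM.

### 7.1 Background

Let $V_0$ be the ground universe. Force with countable partial functions $\omega_1\to2$ to obtain $V$, which has the same reals and satisfies CH. Then force over $V$ with the measure algebra $\mathbb B$ of $\Omega^{\omega_1}$, obtaining a sequence $G$ of $\omega_1$ reals. Put $V_\eta=V[G{\restriction}\eta]$ for $0<\eta<\omega_1$.

Let $W$ be the class of sets hereditarily definable in $(V[G],\in,V)$ from reals and elements of $V$. A real is *$\mu$-random* over a model if it avoids every $\mu$-null Borel set coded there. We use these standard facts [Solovay 1970; Kunen 1984; Jech 2003].

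- **(F1)** $W$ satisfies ZF + DC, contains $V$ and all reals of $V[G]$, and is closed under countable sequences.
- **(F2)** Every real lies in some $V_\eta$. Each $V_\eta$ satisfies CH, and $\omega_1$ is preserved.
- **(F3)** For every real $x$ and every $\eta$, the model $V[G]$ is an extension of $V_\eta[x]$ by the homogeneous forcing $\mathbb B$.

For (F3), write $x$ as a Borel function, coded in $V_\eta$, of countably many further coordinates of $G$. After adding one more coordinate, this function has atomless conditional measures. Rokhlin's theorem then identifies it with a projection from a product with $(\Omega,\lambda)$.

**Lemma 7.1.** *Let $A\subseteq\Omega$ be definable from parameters in $V_\eta$, and let $\mu$ be a Borel probability measure coded in $V_\eta$. Some Borel set coded in $V_\eta$ agrees with $A$ on all reals that are $\mu$-random over $V_\eta$. The same holds for partial functions $\Omega\rightharpoonup\Omega$.*

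*Proof.* By (F3), $x\in A$ holds exactly when $\mathbb B$ forces this over $V_\eta[x]$. For $\mu$-random $x$, the model $V_\eta[x]$ is generic for the measure algebra of $\mu$. Take a Borel representative of the Boolean value of that statement. For functions, treat the domain and each binary digit in this way. ∎

### 7.2 A Model of TM

**Theorem 7.2.** *$W$ satisfies TM.*

The proof is in Appendix B.

### 7.3 Eliminating Measurability-Free Proofs

A *parameter* is a free variable of type $\sigma$, $\sigma\to\tau$ or $\sigma\to M[\tau]$, where $\sigma$ and $\tau$ are basic. A *first-order specification* is a PL formula
$$\forall\vec x\ \exists\vec y\ \forall\vec z.\ \theta$$
whose free variables are parameters and whose displayed variables have basic types. The matrix $\theta$ is built, by connectives and quantifiers over `nat`, from comparisons of enriched expressions of basic type. These expressions may contain subterms of any type.

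The class includes probability and moment bounds, convergence statements, and differential privacy, where events are Boolean-valued parameters. Hypotheses of the form $\exists\forall\exists$ may be added, since the resulting implication has an equivalent prenex form of the required shape.

For a Borel set or function $B$ coded in $V_0$, write $B^*$ for its reinterpretation in $W$.

**Lemma 7.3 (Agreement of the Semantics).** *Fix QBS values in $V_0$ for the parameters. There are values for them in $W$ with the following property. Let $t$ be an enriched expression of PL of basic type whose other free variables have basic types. Then the set denotation of $t$ in $W$ is the reinterpretation of its QBS denotation.*

The proof, by a logical relation, is in Appendix B.

**Theorem 7.4 (Conservativity).** *Let $\Phi$ be a first-order specification. If TM proves that $\Phi$ holds in the set semantics for all parameter values, then ZFC proves that $\Phi$ holds in QBS for all parameter values. Moreover, every $\Pi^1_3$ theorem of TM is a theorem of ZFC.*

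*Proof.* Argue in ZFC and fix QBS values for the parameters. The matrix $\theta$ defines a Borel set $B$. By Lemma 7.3, it defines $B^*$ in $W$ for suitable parameter values. By Theorem 7.2, applied to the finitely many axioms used in the given proof, it is forced that
$$W\models\forall\vec x\,\exists\vec y\,\forall\vec z.\ (\vec x,\vec y,\vec z)\in B^*.$$
For each $\vec x\in V_0$ the remaining statement is $\Sigma^1_2$. So it holds in $V_0$, by Shoenfield's absoluteness theorem. The same argument applies to any $\Pi^1_3$ sentence. ∎

**Remark.** If ZFC is consistent, the quantifier prefix cannot be replaced by $\exists\forall\exists$. By Lemma 4.1(c), TM refutes the existence of a well-ordering of $\mathbb R$. It therefore proves the $\Sigma^1_3$ sentence "there is a nonconstructible real", which ZFC does not.

The same observation shows that the full axiom of choice cannot be added. Equations at higher types are also not covered by Theorem 7.4: as Section 2 shows, the two semantics can disagree about them.

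## 8 Recursion and Nested Queries

PPV assumes that programs terminate and that queries are defined. Languages such as Church and Anglican guarantee neither.

Consider a simply typed call-by-value language with base types, Borel primitives and general recursion. It has three probabilistic constructs:

- `sample` draws uniformly from $\Omega$.
- $\mathtt{score}(w)$ multiplies the weight of the run by $w\in[0,\infty)$.
- $\mathtt{query}(e)$ samples from the normalized weighted distribution of $e$. The normalizing constant is the *evidence*.

Call a semantics *Bayesian* if it meets two conditions. First, recursive definitions equal their unfoldings. Second, the constructs have their usual meaning whenever subcomputations terminate almost surely and the evidence is positive and finite. Nothing is required in other cases.

**Theorem 8.1 (No Borel Semantics).** *There is a first-order program $e:\mathtt{real}\to\mathtt{bool}$ such that, in every Bayesian semantics, the function $x\mapsto\Pr[e\,x=\mathtt{true}]$ is not Borel.*

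This is a theorem of ZF + DC. It excludes every model in which first-order programs denote Borel kernels, including quasi-Borel domains [Vákár et al. 2019] and measurable cones [Ehrhard et al. 2018].

In TM a model exists. Let $\mathbf C$ be the category of posets with suprema of nonempty well-ordered chains, and *monotone* maps. It is cartesian closed. Monotone endomaps of pointed objects have least fixed points, obtained by transfinite iteration. We cannot require continuity, because normalization is discontinuous.

**Theorem 8.2 (An Adequate Model).** *In TM there is a commutative monad $T$ on $\mathbf C$ that interprets `sample`, `score` and `query`, and gives a Bayesian semantics with recursion as least fixed point. At base types it agrees with the least solution of the big-step evaluation equations.*

Both theorems are proved in Appendix C. We do not claim that Theorem 7.4 extends to this language, which has no QBS semantics to transfer to.

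## 9 Related Work

**Total measures.** The idea of adding $\omega_1$ random reals to extend Lebesgue measure to all sets is Solovay's [Sacks 1969; Solovay 2006]. The existence half of (U) and Lemma 7.1 belong to that work. We make no priority claim for the uniqueness half or for Fubini's theorem; compare Friedman [1980].

The better-known theory in which all sets are Lebesgue measurable [Solovay 1970] would not give Theorem 7.4. By Shelah [1984], it proves the consistency of ZFC.

Simpson's probability sheaves [2017] and his lectures on synthetic probability are the closest precedent in spirit. The lectures propose power-set measures, dependent choice, and an extension principle akin to gluing. Ho et al. [2026] also give a sheaf semantics for probabilistic programs. To our knowledge, the axiom (G) and its consistency from ZFC alone, the resulting duality theorem for arbitrary sets, and the transfer to QBS are new.

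**Couplings and duality.** Strassen [1965] treats closed relations. Kellerer [1984] proves duality for Borel and Suslin costs, and our use of Hahn–Banach follows this tradition. The exceptional sets in (G) are the marginally null sets studied by Haydon and Shulman [1996]. Zapletal [2008] obtains related capacitability results for arbitrary sets from determinacy, a much stronger hypothesis. Jaffe [2022] studies exact couplings for measurable equivalence relations.

**Verification of probabilistic programs.** Barthe et al. [2019] prove the approximate Strassen theorem for discrete distributions. For continuous distributions, Sato [2016] and Aguirre et al. [2021] use liftings without witnesses, and Sato et al. [2019b] carry measurable witness maps. De Medeiros et al. [2026] verify continuous samplers in a discrete logic. Theorem 6.1 keeps the discrete form of the rules, with no condition on assertions.

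**Semantics of conditioning.** Staton et al. [2016] interpret nested normalization without general recursion, and Vákár et al. [2019] interpret recursion with scoring. Zhang and Amin [2022] give an operational account of nested queries with recursion. Theorem 8.1 uses unbounded scores, and differs from the noncomputability of exact conditioning shown by Ackerman et al. [2019].

Our monad in Theorem 8.2 uses a commutant construction related to that of Jia et al. [2021]. The logical relation for Lemma 7.3 has varying arity, as in Jung and Tiuryn [1993].

## 10 Conclusion

One may verify a higher-order probabilistic program as if every set were an event and couplings could be chosen at will. If the proof uses no more choice than TM provides, its first-order conclusions hold in the standard semantics. The same setting interprets recursive nested inference, which Borel semantics cannot.

## A Proofs in TM

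### A.1 Proof of Lemma 4.1

**(a)** Partition the space into Borel sets of finite measure, embed each in $\Omega$, and apply (U). Each asserted identity equates two total measures with the same σ-finite Borel restriction, so it follows from uniqueness. For example, $A\mapsto\int\bar\nu(A_x)\,d\bar\mu(x)$ is a total extension of $\mu\otimes\nu$.

**(b)** By (a) we may assume that $\mu$ is a probability measure. Given a set $A$, let $u$ be a Borel density, with values in $[0,1]$, of $B\mapsto\bar\mu(A\cap B)$ with respect to $\mu$.

The total measure $(1+1_A-u)\bar\mu$ extends $\mu$, so it equals $\bar\mu$. Hence $1_A=u$ almost everywhere. For a function, embed its codomain in $2^{\mathbb N}$ and apply this to each coordinate.

**(c)** Fix a finite Borel measure. We first show that a well-ordered union of null sets is null.

Otherwise, take the shortest initial segment whose union $A$ is not null. Let $\iota(s)$ be the least index of a set containing $s$. For each $t\in A$, the set $\{s\in A\mid\iota(s)\le\iota(t)\}$ is null. By (a), both $\{\iota(s)\le\iota(t)\}$ and $\{\iota(t)\le\iota(s)\}$ are null in $A^2$. They cover $A^2$, a contradiction.

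Now let $(A_\xi)$ be increasing. Choose a countable subfamily whose union $A'$ has measure $\sup_\xi\bar\mu(A_\xi)$. Each $A_\xi\setminus A'$ is null, and hence so is their union. For functions, apply this to the regions under their graphs, truncated to bounded rectangles.

**(d)** By countable choice it suffices to treat $\Omega$. Call a Borel set *good* if a choice function exists on it outside a null set. Good sets are closed under countable unions, so there is one of maximal measure. Suppose that its complement $C$ has positive measure.

Apply (G) to $Z=\{(s,y)\mid s\in C,\ y\in Y_s\}$, with $f=g$ the first projection. Alternative (i) would make $C$ null. So there is $h:\Omega\to Z$ such that $fh$ has an absolutely continuous law.

By (b), $fh$ equals a Borel function $\varphi$ outside a null set $N$. Put $\nu=\varphi_*\lambda$. Disintegration gives a Borel $\psi:\Omega^2\to\Omega$ with $\psi_*(\nu\otimes\lambda)=\lambda$ and $\varphi(\psi(t,u))=t$ almost everywhere.

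By (a), we can fix $u$ such that $\psi(t,u)\notin N$ and $\varphi(\psi(t,u))=t$ for $\bar\nu$-almost every $t$. For these $t$ we have $t\in C$, and $h(\psi(t,u))$ selects an element of $Y_t$. Therefore the part of $C$ on which the density of $\nu$ is positive is good and has positive measure. This contradicts maximality. ∎

### A.2 Proof of Theorem 5.1

The inequality $\le$ is immediate, as is the case where $\mu$ or $\nu$ is zero. Otherwise write $\mu=a\,\alpha_*\bar\lambda$ and $\nu=b\,\beta_*\bar\lambda$ with $\alpha,\beta$ total on $\Omega$. Put $\rho(s,t)=r(\alpha s,\beta t)$.

Let $\mathcal C$ be the cone of finite Borel measures $\pi$ on $\Omega^2$ whose marginals have densities, written $\pi_1$ and $\pi_2$. The map $I(\pi)=\int\rho\,d\bar\pi$ is additive and homogeneous on $\mathcal C$, by Lemma 4.1(a). Put
$$v=\sup\{I(\pi)\mid\pi\in\mathcal C,\ \pi_1\le a,\ \pi_2\le b\}.$$
Each such $\bar\pi$ maps under $\alpha\times\beta$ to a subcoupling. It therefore suffices to find admissible $f,g$ of total cost at most $v$.

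*Trimming.* For $\pi\in\mathcal C$ and $c\ge0$,
$$I(\pi)\le cv+\|(\pi_1-ca)^+\|_1+\|(\pi_2-cb)^+\|_1.\tag{1}$$
For $c=0$ this is trivial. For $c>0$, multiply $\pi$ by $\min(1,ca/\pi_1(s))\cdot\min(1,cb/\pi_2(t))$. The new marginals are at most $ca$ and $cb$, and the mass removed is at most the sum of the two norms.

*Separation.* On $L^1(\lambda)\times L^1(\lambda)$ define
$$p(u,u')=\inf_{c\ge0,\ \pi\in\mathcal C}\Big(cv-I(\pi)+\|(u+\pi_1-ca)^+\|_1+\|(u'+\pi_2-cb)^+\|_1\Big).$$
By (1), $p(0,0)=0$. Hence $p$ is finite and Lipschitz. It is also subadditive and positively homogeneous, so Hahn–Banach gives a linear functional $\ell\le p$.

Since $p(u,u')\le\|u^+\|_1+\|u'^+\|_1$, we have $\ell(u,u')=\int f_0u+\int g_0u'$ for Borel functions $f_0,g_0:\Omega\to[0,1]$.

Evaluate at $(a,b)$, using $c=1$ and $\pi=0$. This gives
$$a\int f_0+b\int g_0\le v.\tag{2}$$
Evaluate at $(-\pi_1,-\pi_2)$, using $c=0$. This gives
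$$\int\big(f_0(s)+g_0(t)\big)\,d\bar\pi\ \ge\ \int\rho\,d\bar\pi\qquad\text{for all }\pi\in\mathcal C.\tag{3}$$

*From integrals to points.* Apply (G) to $Z=\{(s,t)\mid f_0(s)+g_0(t)<\rho(s,t)\}$ and its two projections. In case (ii), $h_*\bar\lambda$ is concentrated on $Z$, and by (U) it equals $\bar\pi$ for some $\pi\in\mathcal C$. This contradicts (3).

So there is a null set $N$ such that $\rho(s,t)\le f_0(s)+g_0(t)$ for all $s,t\notin N$. Define
$$f(x)=\inf\{f_0(s)\mid s\notin N,\ \alpha s=x\},\qquad g(y)=\inf\{g_0(t)\mid t\notin N,\ \beta t=y\},$$
with $\inf\emptyset=1$. Then $r(x,y)\le f(x)+g(y)$ everywhere. Also $f\alpha\le f_0$ and $g\beta\le g_0$ outside $N$. By (2), the total cost is at most $v$.

*Indicators.* If $r=1_R$, then for every $\theta\in(0,1)$ the indicators of $\{f>\theta\}$ and $\{g\ge1-\theta\}$ are admissible. Their average cost over $\theta$ equals the cost of $(f,g)$. So some $\theta$ attains the minimum. ∎

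## B Proofs for Section 7

### B.1 Proof of Theorem 7.2

Every element of $W$ is definable from parameters in some $V_\eta$.

**Existence in (U).** Given $\mu$ and $A$ in $W$, choose $\eta$ and a Borel set $B$ as in Lemma 7.1, and put $\bar\mu(A)=\mu(B)$.

Every Borel set of positive $\mu$-measure coded in $V_\eta$ contains a real that is $\mu$-random over $V_\eta$. To see this, apply to the next coordinate of $G$ a Borel map whose law is $\mu$ conditioned on that set. Consequently any two choices of $B$ differ by a null set, and $\bar\mu$ is well defined.

Given a disjoint sequence $(A_n)$ in $W$, one $\eta$ serves for the whole sequence. The corresponding sequence $(B_n)$ can be taken in $V_\eta$, and its members are almost disjoint. So $\bar\mu$ is countably additive. It extends $\mu$ and is definable from $\mu$, so it belongs to $W$. Note that the reals not $\mu$-random over $V_\eta$ form a $\bar\mu$-null set.

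**Uniqueness in (U).** Let $m\in W$ be any total extension of $\mu$, and let $A,\eta,B$ be as above. By CH, $V_\eta$ has an enumeration of its codes for $\mu$-null Borel sets in length $\omega_1$. Send each nonrandom real to the least index of a set containing it.

The image of $m$ under this map is a finite total measure on $\omega_1$ that vanishes on points. The model $V$, and hence $W$, contains an Ulam matrix on $\omega_1$. So Ulam's argument shows in $W$ that this measure is zero. Thus $m$ is concentrated on the random reals, and $m(A)=m(B)=\mu(B)$.

**Axiom (G).** Let $Z,f,g$ be definable from parameters in $V_\eta$. Let $N$ be the set of reals that are not $\lambda$-random over $V_\eta$. If $N$ does not witness (i), there is $z\in Z$ such that $f(z)$ and $g(z)$ are both random over $V_\eta$.

The element $z$ is definable from parameters in $V_\eta$ and a countable block of later coordinates of $G$. Code this block by a real $r$ that is random over $V_\eta$. Letting $r$ vary in the definition of $z$ gives a partial function $h_0:\Omega\rightharpoonup Z$, definable from $V_\eta$, with $h_0(r)=z$.

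By Lemma 7.1 there are Borel $B,f',g'$, coded in $V_\eta$, that agree on random reals with $\operatorname{dom}h_0$, $fh_0$ and $gh_0$. In $V_\eta$, choose a Borel null set $S$ that carries the singular parts of $f'_*\lambda$ and $g'_*\lambda$. Put
$$B'=\{t\in B\mid f'(t)\notin S,\ g'(t)\notin S\}.$$
Since $f(z)$ and $g(z)$ are random, $r\in B'$. Since $r$ is random, $\lambda(B')>0$.

Choose a Borel $\varphi:\Omega\to B'$ whose law is normalized Lebesgue measure on $B'$. Let $h=h_0\varphi$, with value $z$ wherever this is undefined. By (U), $fh=f'\varphi$ and $gh=g'\varphi$ almost everywhere. Both Borel laws have densities, by the choice of $S$. By (U) again, so do their total extensions. This is (ii). ∎

### B.2 Proof of Lemma 7.3

We work in $V_0$. Objects of $W$ are represented by forcing names, and each assertion about them means that it is forced. Countable families of witnesses can therefore be chosen in $V_0$, and the resulting sequences belong to $W$ by (F1).

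Let $S$ be a standard Borel space. By induction on $\tau$, we relate QBS morphisms $\alpha:S\to[\![\tau]\!]_{\rm QBS}$ to functions $a:S^*\to[\![\tau]\!]_{\rm Set}$ in $W$. We write $\alpha\approx a$.

- At basic types, $\alpha\approx a$ means $a=\alpha^*$.
- At products, the components are related. At lists, the length functions are related, and the components are related on each Borel piece of constant length.
- At function types, for every Borel $\varphi:S'\to S$ and every $\beta\approx b$ over $S'$, we require
$$\big(s\mapsto\alpha(\varphi s)(\beta s)\big)\approx\big(s\mapsto a(\varphi^*s)(b\,s)\big).$$
- At $M[\tau]$, we require a Borel set $D\subseteq S\times\mathbb R$ and $\beta\approx b$ over $D$ such that
$$\alpha(s)=\beta(s,\cdot)_*(\lambda|_{D_s})\quad(s\in S),\qquad a(s)=b(s,\cdot)_*(\bar\lambda|_{D^*_s})\quad(s\in S^*).$$

By induction on types, $\approx$ is closed under precomposition with Borel maps and under gluing along countable Borel partitions of $S$.

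Interpret a basic or Borel function parameter $p$ by $p^*$. A QBS morphism $\sigma\to M[\tau]$ between basic types has a representation $(D,\beta)$ as in the last clause. This is the definition of the measure monad on QBS, together with the fact that every σ-finite measure is a partial Borel image of $\lambda$. Interpret such a parameter using $(D^*,\beta^*)$. For built-in functions and distributions, this gives their intended meaning in $W$.

We show by induction on terms that related environments give related denotations.

- *Variables, abstraction, application and pairs* follow from the definition and closure under precomposition.
- *Case analysis* follows by gluing.
- *Structural recursion.* Partition $S$ by the size of the argument. On each piece both denotations equal a finite unfolding of the definition, started from a fixed closed term. Then glue.
- *Return.* Take $D=S\times\Omega$.
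- *Bind.* Let $(D,\beta,b)$ represent the first computation. Applying the related continuations to $\beta\approx b$ gives a representation over some $D'\subseteq D\times\mathbb R$. Merge the two real coordinates by a measure-preserving Borel isomorphism. The two required equations follow from Fubini's theorem in $V_0$ and Lemma 4.1(a) in $W$.
- *Expectation.* Applying the related integrands to $\beta\approx b$ gives a Borel $w:D\to[0,\infty]$ and its reinterpretation $w^*$. The function $s\mapsto\int_{D_s}w(s,t)\,dt$ is Borel. Integration of Borel functions is absolute, so its reinterpretation is the corresponding integral of $w^*$.
- *Scaling.* With $w$ as above, replace $D$ by $\{(s,t,u)\mid(s,t)\in D,\ 0\le u<w(s,t)\}$, and merge the last two coordinates.
- *Normalization and query* are definable from scaling, expectation and a Borel primitive.

Finally, take $S$ to be the product of the types of the basic free variables, with the projections as environment. ∎

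## C Proofs for Section 8

### C.1 Proof of Theorem 8.1

Code nonempty trees $T\subseteq\mathbb N^{<\mathbb N}$ by reals, through a continuous embedding of Cantor space. In a well-founded tree, call a node *true* if all its children are false, and *false* otherwise.

Put $\varepsilon_n=2^{-n}/20$, so that $\sum_n\varepsilon_n=1/10$. Choose a computable sequence of odd numbers $m_n$ with the following property. The majority of $m_n$ independent answers, each correct with probability at least $2/3$, is wrong with probability at most $\varepsilon_n/(n+1)$. Define:

```
eval(T,u) = query(
  draw n with probability 2^(-n-1);
  for i = 0..n:
    b_i := if u·i ∈ T then majority of m_n runs of eval(T,u·i)
           else false;
  if b_n and not (b_0 or ... or b_(n-1))
  then score(3·2^(n+1)); return false
  else return true)
```

We claim that on a well-founded tree, `eval` returns the value of $u$ with probability at least $2/3$. We use induction on the rank of $u$.

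Let $q_n$ be the probability of the first branch, given $n$. The unnormalized weights of the two answers are
$$w_{\rm false}=3\sum_nq_n,\qquad w_{\rm true}=1-\sum_n2^{-n-1}q_n.$$
By the induction hypothesis, given $n$, all the $b_i$ are correct except with probability $\varepsilon_n$.

- If $u$ is true, then $q_n\le\varepsilon_n$ for all $n$. So $w_{\rm false}\le0.3$ and $w_{\rm true}\ge0.9$.
- If $u$ is false, let $n_0$ index its first true child. Then $q_{n_0}\ge0.95$, and $q_n\le\varepsilon_n$ for $n\ne n_0$. So $2.85\le w_{\rm false}\le3.3$ and $w_{\rm true}\le1$.

In both cases the evidence is positive and finite, and the posterior probability of the correct answer exceeds $2/3$. This proves the claim in every Bayesian semantics.

Every Borel set $A\subseteq2^{\mathbb N}$ admits a continuous map $y\mapsto T_y$ into well-founded trees whose root is true exactly when $y\in A$. Indeed, this holds for clopen sets. It is preserved when passing from $(A_n)$ to the complement of $\bigcup_nA_n$, by placing the corresponding trees below a new root.

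Let $e$ run `eval` at the root. If $C=\{x\mid\Pr[e\,x=\mathtt{true}]>1/2\}$ were Borel, every Borel subset of $2^{\mathbb N}$ would be a continuous preimage of $C$. This contradicts the strictness of the Borel hierarchy. ∎

### C.2 Proof of Theorem 8.2

**The monad.** For $X\in\mathbf C$, let $KX$ consist of the $[0,\infty]$-valued functionals $m$ on monotone maps $X\to[0,\infty]$ that satisfy three conditions:

- $m$ is additive, and homogeneous for finite nonnegative scalars;
- $m$ preserves suprema of well-ordered chains;
- $m(1)\le1$.

Order $KX$ pointwise. With unit $x\mapsto(h\mapsto h(x))$ and bind $h\mapsto m(x\mapsto k(x)(h))$, this is a strong monad on $\mathbf C$. Suprema of chains are pointwise. By Lemma 4.1(c), integration against $\bar\lambda$ lies in $K\Omega$, where $\Omega$ is discretely ordered.

Say that $m\in KX$ and $n\in KY$ *commute* if their two iterated applications agree on every monotone function on $X\times Y$. Fix $n$. The functionals that commute with $n$ include zero and the units, and are closed under:

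- bind, by interchanging twice;
- suprema of chains, because $n$ preserves them;
- reweighting $h\mapsto m(wh)$ by a finite monotone $w$ with $m(w)\le1$, because $n$ is homogeneous.

Let $DX$ consist of those $m\in KX$ that commute with every functional that commutes with $\bar\lambda$. Then $D$ has the same closure properties and contains $\bar\lambda$.

By Lemma 4.1(a), $\bar\lambda$ commutes with itself. So every member of $D$ commutes with $\bar\lambda$, and hence with every member of $D$. Thus $D$ is a commutative monad.

Put $TX=D([0,\infty)\times X)$, where weights are discretely ordered and are multiplied by bind. This is again a commutative monad, and $TX$ has least element zero. The construct `sample` is $\bar\lambda$ with weight 1, and $\mathtt{score}(w)$ is a point mass with weight $w$.

**Queries.** For $m\in TX$, let $Z_m=m((w,x)\mapsto w)$. If $m(1)=1$ and $0<Z_m<\infty$, put
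$$\mathsf q(m)(h)=m\big((w,x)\mapsto w\,h(1,x)\big)/Z_m .$$
Otherwise put $\mathsf q(m)=0$. The closure properties give $\mathsf q(m)\in TX$.

The map $\mathsf q$ is monotone. Suppose $m\le m'$ and $m(1)=1$. For any $g:[0,\infty)\to[0,1]$, both $g(w)$ and $1-g(w)$ are monotone. So $m$ and $m'$ agree on bounded functions of the weight. By truncation $Z_m=Z_{m'}$, and therefore $\mathsf q(m)\le\mathsf q(m')$.

Interpret base types discretely, $\sigma\to\tau$ by the monotone maps $[\![\sigma]\!]\to T[\![\tau]\!]$, `query` by $\mathsf q$, and recursion by least fixed points. This semantics is Bayesian.

**Adequacy.** Give each set $\mathrm{Val}_\tau$ of closed values the discrete order. Let $O(e)\in T(\mathrm{Val}_\tau)$ be the least solution of the evaluation equations
$$O(v)=\mathtt{return}\ v,\qquad O(\mathtt{let}\ x=e\ \mathtt{in}\ e')=\mathtt{bind}\ O(e)\ \big(v\mapsto O(e'[v/x])\big),$$
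$$O((\mathtt{rec}\,f\,x.e)\,v)=O(e[v/x,\ \mathtt{rec}\,f\,x.e/f]),\qquad O(\mathtt{query}\ e)=\mathsf q(O(e)).$$
The equations for sampling, scoring, primitives and conditionals are the evident ones. All right-hand sides are monotone in $O$, so the least solution exists.

Taking images along $v\mapsto[\![v]\!]$ commutes with bind, $\mathsf q$ and suprema. Transfinite induction on the approximants of $O$, using substitution and unfolding, shows that the image of $O(e)$ is below $[\![e]\!]$.

For the converse, define a logical relation $\lhd$.

- At base types it is equality.
- At function types, $d\lhd v$ if $d(d')\lhd O(v\,v')$ whenever $d'\lhd v'$.
- For computations, $m\lhd o$ if $m(h)\le o(g)$ for all monotone $h$ and all $g$ such that $d\lhd v$ implies $h(w,d)\le g(w,v)$.

This relation is preserved by return and bind. On computations and functions it holds for the least element, and it is closed under suprema of chains on the left. Transfinite induction therefore handles recursion.

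For queries, suppose $m\lhd o$ and $\mathsf q(m)\ne0$. Testing with functions of the weight, as above, gives $o(1)=1$ and $Z_o=Z_m$. If $(h,g)$ is a pair as in the definition, then so is $(w\,h(1,\cdot),\,w\,g(1,\cdot))$. Hence $\mathsf q(m)\lhd\mathsf q(o)$.

Induction on terms now gives $[\![e]\!]\lhd O(e)$ for closed $e$. At a base type, taking $h=g$ yields $[\![e]\!]\le O(e)$. The two semantics therefore agree. ∎
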